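\documentclass{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Dirichlet Problem with Entire Data on Quadratic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axler, Gorkin, and Voss showed that if $q$ is a nonhyperbolic quadratic, then each polynomial is a harmonic polynomial plus a multiple of $q$. We prove the same decomposition for all entire functions, with a harmonic part whose order does not exceed that of the given function. This answers a question of Aldaz and Render, who needed order less than $1$ on cylinders and less than $1/2$ on paraboloids. We also show that every solution of the Dirichlet problem with entire data inside an ellipsoidal cylinder, a paraboloid, or a paraboloidal cylinder is entire. For ellipsoidal cylinders this proves two conjectures of Khavinson, Lundberg, and Render. The orders $1$ and $1/2$ turn out to be exactly the thresholds for uniqueness.
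\end{abstract}

\maketitle

\section{Introduction}

This paper solves the Dirichlet problem with an arbitrary entire boundary function on a family of quadratic surfaces in $\R^n$ ($n\ge2$). For a typical instance, take the paraboloid $x_3=x_1^2+2x_2^2$ and a function $f$ holomorphic on $\C^3$. Is there a harmonic function on all of $\R^3$ that agrees with $f$ on the paraboloid? Can it be chosen to grow no faster than $f$? And if a function is harmonic inside the paraboloid, with boundary values $f$, must it continue harmonically to the outside?

The surfaces in question are the zero sets of the \textit{nonhyperbolic quadratics}
\[
q(x)=\sum_{j=1}^n b_j^2x_j^2+\sum_{j=1}^n c_jx_j+d,
\]
where the coefficients are real and some $b_j$ is nonzero. Extending a theorem of Fischer, Axler, Gorkin, and Voss \cite{AGV} proved that for such $q$, every polynomial $f$ has a unique decomposition
\begin{equation}\label{E:fischer}
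f=h+qg
\end{equation}
with $h$ and $g$ polynomials and $h$ harmonic, and that $\deg h\le\deg f$. For entire functions the role of the degree is played by the \textit{order}
\[
\rho(f)=\inf\{\beta>0:\log^+M(f,R)=O(R^\beta)\text{ as }R\to\infty\}\in[0,\infty].
\]
Here $M(f,R)$ is the supremum of $|f|$ on the ball of radius $R$ about $0$ in $\C^n$. Put $\kappa=1/2$ if $c_j\ne0$ for some $j$ with $b_j=0$, and put $\kappa=1$ otherwise.

On ellipsoids, Khavinson and Shapiro \cite{KS} showed that entire data give entire solutions, and Armitage \cite{Armitage} showed that the order does not increase. Much less has been known on unbounded surfaces. Khavinson, Lundberg, and Render \cite{KLR} found entire solutions on ellipsoidal cylinders for data of order less than $1$. Aldaz and Render \cite{AR} (see \cite{RA} for the plane) obtained \eqref{E:fischer} with $\rho(h)\le\rho(f)$ for every nonhyperbolic quadratic, provided that $\rho(f)<\kappa$. They asked whether the restriction on the order can be removed. Both arguments sum the polynomial solutions belonging to the homogeneous parts of $f$, and that sum can diverge without the restriction (Example~\ref{ex:strip}).

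On an unbounded domain a solution need not be unique, so one can also ask about all solutions. Two conjectures of this kind were made in \cite[Section 4]{KLR}. The first is that a harmonic function inside an ellipsoidal cylinder that vanishes on the boundary is entire. The second is that the same holds for any entire boundary function. Gardiner and Render \cite{GR} had proved the first statement for circular cylinders. For slabs, where Schwarz reflection is available, both statements are proved in \cite{KLRslab}, along with the existence of entire solutions.

We will prove the following, in every dimension and for every nonhyperbolic quadratic.
\begin{itemize}
\item Every solution of the Dirichlet problem on $\{q<0\}$ with entire boundary function is entire (Theorem~\ref{T:every}).
\item Every entire $f$, of finite or infinite order, has a decomposition \eqref{E:fischer} with $h$ and $g$ entire, $h$ harmonic, and $\rho(h)\le\rho(f)$ (Theorem~\ref{T:decomposition}).
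\item There is at most one such $h$ of order less than $\kappa$, and uniqueness fails at order $\kappa$ whenever $\{q<0\}$ is unbounded (Theorem~\ref{T:unique}).
\end{itemize}
We do not address the converse problem of Khavinson and Shapiro, whether ellipsoids are the only bounded domains with such properties. Its planar polynomial version is treated in \cite{SZ}.

Some notation will be used throughout. A rigid motion and multiplication by a positive constant affect none of these assertions. They bring $q$ to one of the forms
\begin{align}
q(X)&=Q(x)-1, & X&=(x,y)\in\R^r\times\R^{n-r}, & \kappa&=1,\tag{C}\\
q(X)&=Q(x)-2t, & X&=(x,t,y)\in\R^r\times\R\times\R^{n-r-1}, & \kappa&=\tfrac12,\tag{P}
\end{align}
or else to $Q(x)+1$ or $Q(x)$. Here $r\ge1$ and $Q(x)=\sum_{j=1}^rb_j^2x_j^2$ with each $b_j>0$. The variable $y$ may be absent. Unless we say otherwise, $q$ has the form (C) or (P), and we write
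\[
\Omega=\{X\in\R^n:q(X)<0\},\qquad E=\{\xi\in\R^r:Q(\xi)<1\}.
\]
The domain $\Omega$ is smooth and convex, and $0\in\bar\Omega$. The open balls of radius $R$ about $0$ in $\R^n$ and $\C^n$ are $B(R)$ and $\BB(R)$. We write $\|v\|_R$ for the norm of $v$ in $L^2(\Omega\cap B(R))$, and $\jb{z}=(1+|z|^2)^{1/2}$. The letters $C,c,N$ denote positive constants that may change from line to line. They depend only on $q$ and on whatever sets and operators have been declared fixed.

Section~\ref{S:continuation} proves a quantitative continuation theorem across $\partial\Omega$. Section~\ref{S:decomposition} constructs solutions of controlled growth inside $\Omega$ and deduces the decomposition and uniqueness theorems. Section~\ref{S:examples} gives examples. A weighted inequality used in Section~\ref{S:decomposition} is proved in the Appendix.

\section{Fischer's Lemma and Harmonic Continuation}\label{S:continuation}

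We will continue a function out of $\Omega$ in two stages, first along $\Omega$ and then across it. The second stage depends on Fischer's lemma for the cross section $E$, and we prepare it first.

Let $\PP_m$ be the space of complex polynomials of degree at most $m$ in $\xi\in\R^r$. Let
\[
G\colon L^2(E)\to H^2(E)\cap H^1_0(E)
\]
be the inverse of the Laplacian. Fischer's lemma (see \cite[Section 2]{AGV}) says that $p\mapsto\Delta((Q-1)p)$ is a bijection of $\PP_m$. Hence $G\PP_m\subset\PP_{m+2}$. Because $G$ is bounded,
\begin{equation}\label{E:green}
\dist_{H^2}(Gu,\PP_{m+2})\le C\dist_{L^2}(u,\PP_m).
\end{equation}

We use two classical facts about polynomials. The first is Jackson's inequality
\begin{equation}\label{E:jackson}
\dist_{H^i(E)}(u,\PP_m)\le C(m+1)^{i-2}\dist_{H^2(E)}(u,\PP_m),\qquad i=0,1,2.
\end{equation}
(Subtract the best approximation, extend to an $H^2$ function with compact support in a cube $(-a,a)^r$, substitute $\xi_j=a\cos\theta_j$, and truncate the Fourier series.) The second is Bernstein's inequality: if $U$ is a fixed nonempty bounded real open set and $p$ is a polynomial of degree at most $m$, then
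\begin{equation}\label{E:bernstein}
M(p,s)\le C^{m+1}s^m\|p\|_{L^2(U)},\qquad s\ge1.
\end{equation}
(Expand $p$ in products of Legendre polynomials on a cube in $U$.)

Let $\EE=\xi\cdot\nabla_\xi$, and note that $\EE\PP_m\subset\PP_m$. The parameter $\zeta$ in the next lemma may be absent.

\begin{lemma}\label{L:across}
Fix open sets $D'\Subset D\subset\C^l$ and an operator
\[
T=\sum_{i+|\alpha|\le2}a_{i\alpha}(\zeta)\,\EE^i\partial_\zeta^\alpha
\]
with coefficients holomorphic on $D$. Let $L$ be sufficiently large. Suppose that $V\colon D\to H^2(E)\cap H_0^1(E)$ is holomorphic with $\|V(\zeta)\|_{H^2}\le\Lambda$, that $\Phi$ is holomorphic on $\{|\xi|<L\}\times D$ with $|\Phi|\le\Lambda$, and that
\[
\Delta_\xi V=\Phi+L^{-2}TV .
\]
Then $V$ extends holomorphically to $\{|\xi|<cL\}\times D'$, where it is bounded by $CL^4\Lambda$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the closed $\delta$-neighborhood of $D'$ lies in $D$. Fix $k\ge1$. For $0\le j\le k$, let
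\[
e_j=\sup\{\dist_{H^2}(V(\zeta),\PP_{2j}):\dist(\zeta,D')\le\delta(1-j/k)\}.
\]
Thus $e_0\le\Lambda$. Suppose $1\le j\le k$ and $\dist(\zeta,D')\le\delta(1-j/k)$. Cauchy's estimates in the Banach space $H^2(E)/\PP_{2j-2}$ give
\[
\dist_{H^2}(\partial_\zeta^\alpha V(\zeta),\PP_{2j-2})\le Ck^{|\alpha|}e_{j-1},\qquad|\alpha|\le2.
\]
The operator $\EE^i$ is bounded from $H^i(E)$ to $L^2(E)$ and preserves $\PP_{2j-2}$. Therefore \eqref{E:jackson} yields
\[
\dist_{L^2}(TV(\zeta),\PP_{2j-2})\le C\sum_{i+|\alpha|\le2}j^{i-2}k^{|\alpha|}e_{j-1}\le C(k/j)^2e_{j-1}.
\]
Truncating the Taylor series of $\Phi$ in $\xi$ gives $\dist_{L^2}(\Phi,\PP_{2j-2})\le C^jL^{2-2j}\Lambda$. Since $V=G(\Phi+L^{-2}TV)$, inequality \eqref{E:green} now shows that
\[
e_j\le C^jL^{2-2j}\Lambda+CL^{-2}(k/j)^2e_{j-1}.
\]
Each factor $k/j$ is at least $1$, and their product is $k^k/k!\le \exp(k)$. Iterating, we obtain $e_k\le C^kL^{2-2k}\Lambda$, with $C$ independent of $k$ and $L$.

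Let $V_k(\zeta)$ be the orthogonal projection of $V(\zeta)$ onto $\PP_{2k}\ominus\PP_{2k-2}$ in $L^2(E)$, where $\PP_{-2}=\{0\}$. Then $V=\sum_{k\ge0}V_k$, each $V_k$ is holomorphic in $\zeta$, and $\|V_k(\zeta)\|_{L^2}\le C^{k+1}L^{4-2k}\Lambda$ on $D'$. If $c$ is small and $cL\ge1$, then \eqref{E:bernstein} gives $|V_k|\le C2^{-k}L^4\Lambda$ on $\{|\xi|<cL\}\times D'$. The sum of the series is the desired extension.
\end{proof}

To continue a function along $\Omega$, we need an operator that respects both the equation and the boundary condition. In case (C), we take
\[
A=A^+=\Delta_y .
\]
In case (P), the derivative $\partial_t$ is not tangent to $\partial\Omega$. We use instead a form of the classical symmetry operator behind separation of variables in paraboloidal coordinates (see \cite{Miller}). Given $R\ge1$, let
\[
A=\sum_{j=1}^rb_j^{-2}\partial_{x_j}^2+(2Y+r)\partial_t+(2t+R)\Delta_y,\qquad A^+=A+4\partial_t,
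\]
where $Y=x\cdot\nabla_x+t\partial_t$. In both cases
\begin{equation}\label{E:commute}
\Delta A=A^+\Delta\qquad\text{and}\qquad A(qg)=qA^+g.
\end{equation}
This is clear in case (C). In case (P), the first identity holds because
\[
[\Delta,2Y\partial_t]=4\partial_t(\Delta_x+\partial_t^2)\qquad\text{and}\qquad[\Delta,2t\Delta_y]=4\partial_t\Delta_y.
\]
For the second, note that $Aq=2r-2r=0$, so that
\[
A(qg)-qAg=4x\cdot\nabla_xg+2(2Q-2t)\partial_tg-4Yg=4q\,\partial_tg.
\]

For the rest of this section, up to and including Theorem~\ref{T:local}, we assume that
\begin{equation}\label{E:setting}
\begin{gathered}
R\ge1,\quad F\text{ is holomorphic on }\BB(R),\quad v\in C^\infty(\bar\Omega\cap B(R)),\\
\Delta v=F\text{ on }\Omega\cap B(R),\quad v=0\text{ on }\partial\Omega\cap B(R),\\
\Lambda:=\|v\|_R+R^{2+n/2}M(F,R)<\infty.
\end{gathered}
\end{equation}
Because $\nabla q\ne0$ on $\partial\Omega$, we can write $v=qg$ with $g\in C^\infty(\bar\Omega\cap B(R))$.

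\begin{lemma}\label{L:iterates}
For every $k\ge0$,
\[
\|A^kv\|_{R/2}\le(CR^{-2\kappa})^k(2k)!\,\Lambda.
\]
\end{lemma}

\begin{proof}
If $u$ is smooth on $\bar\Omega\cap B(s+\delta)$ and vanishes on $\partial\Omega$, then
\begin{equation}\label{E:elliptic}
\delta^2\|\nabla^2u\|_s+\delta\|\nabla u\|_s\le C\bigl(\delta^2\|\Delta u\|_{s+\delta}+\|u\|_{s+\delta}\bigr),
\end{equation}
uniformly in $s,\delta>0$. Indeed, Caccioppoli's inequality bounds $\delta\|\nabla u\|_{s+\delta/2}$ by the right side. Also, since $\Omega$ is convex, $\int_\Omega|\nabla^2w|^2\le\int_\Omega|\Delta w|^2$ for smooth compactly supported $w$ vanishing on $\partial\Omega$ \cite[Section 3.1]{Grisvard}. Applying this to the product of $u$ with a cutoff function gives \eqref{E:elliptic}.

By \eqref{E:commute}, the function $A^jv=q(A^+)^jg$ vanishes on $\partial\Omega$ and has Laplacian $(A^+)^jF$. Fix $k\ge1$, and put $\delta=R/(2k)$, $s_j=R-j\delta$, and
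\[
\Lambda_j=\|A^jv\|_{s_j}+R^{2+n/2}M\bigl((A^+)^jF,s_j\bigr).
\]
On $\BB(R)$, the second order coefficients of $A$ and $A^+$ are $O(R^{2-2\kappa})$, and the first order coefficients are $O(R^{1-2\kappa})$. Thus \eqref{E:elliptic} and Cauchy's estimates give
\[
\Lambda_{j+1}\le CR^{2-2\kappa}\delta^{-2}\Lambda_j\le Ck^2R^{-2\kappa}\Lambda_j,\qquad 0\le j<k.
\]
Since $\Lambda_0=\Lambda$ and $k^{2k}\le C^k(2k)!$, the lemma follows.
\end{proof}

Bounds on the iterates of an elliptic operator imply analyticity; this is the theorem of Kotake and Narasimhan \cite{KN}. We need a special case with uniform constants, so we include the short proof.

\begin{lemma}\label{L:KN}
Fix a bounded neighborhood $U$ of $0$ in $\R^l$, a number $K>0$, and an operator $P=\sum a_{ij}\partial_i\partial_j$, where the $a_{ij}$ are real polynomials forming a positive definite matrix at each point. Suppose $\varphi\in C^\infty(U)$ and
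\[
\|P^k\varphi\|_{L^1(U)}\le \Gamma K^k(2k)!\qquad\text{for all }k\ge0.
\]
Then $\varphi$ extends holomorphically from the real ball of radius $c$ about $0$ to the complex ball of radius $c$, where it is bounded by $C\Gamma$.
\end{lemma}

\begin{proof}
Let $I=\{s\in\R:s^2<1/(2K)\}$. The series
\[
\psi(s,\cdot)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}P^k\varphi
\]
converges in $L^1(U)$, uniformly for $s\in I$, and has norm at most $2\Gamma$. It satisfies $(\partial_s^2+P)\psi=0$ in the sense of distributions.

The solutions of this elliptic equation in $L^1(I\times U)$ form a Banach space. They are all real analytic, and their derivatives at the origin are continuous linear functionals \cite[Sections 7.4--7.5]{Hormander}. Hence the closed, convex, symmetric sets
\[
\{u:|\partial^\alpha u(0)|\le j^{|\alpha|+1}\alpha!\text{ for all }\alpha\},\qquad j=1,2,\dots,
\]
cover the space. By Baire's theorem one of them contains a ball about $0$. Thus $|\partial^\alpha\psi(0)|\le C^{|\alpha|+1}\alpha!\,\Gamma$. Now sum the Taylor series of $\psi$ and set $s=0$.
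\end{proof}

We can now prove the continuation theorem. Two features of it will preserve the order of an entire function: the radius of continuation is proportional to $R$, and the loss in the estimate is only a power of $R$.

\begin{theorem}\label{T:local}
There are constants $R_0,c,C,N$, depending only on $q$, with the following property. If \eqref{E:setting} holds and $R\ge R_0$, then $v$ extends holomorphically from $\Omega\cap B(cR)$ to $\BB(cR)$, and
\[
M(v,cR)\le CR^N\bigl(\|v\|_R+M(F,R)\bigr).
\]
\end{theorem}

\begin{proof}
The function $v$ is real analytic on the connected set $\Omega\cap B(cR)$. So it is enough to find a holomorphic function on $\BB(cR)$, bounded by $CR^N\Lambda$, that agrees with $v$ at the points of $\Omega$ near $0$.

\textit{Case} (C). Let $V(\xi,\zeta)=v(\xi,R\zeta)$ for $\xi\in E$ and real $|\zeta|<1/4$. For a unit vector $\chi\in L^2(E)$, consider $\varphi(\zeta)=\int_EV(\xi,\zeta)\chi(\xi)\,d\xi$. By Lemma~\ref{L:iterates}, we may apply Lemma~\ref{L:KN} to $\varphi$ with $P=\Delta_\zeta$ and $\Gamma=C\Lambda$. The constants do not depend on $\chi$, so
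\[
\|\partial_\zeta^\alpha V(\cdot,0)\|_{L^2(E)}\le C^{|\alpha|+1}\alpha!\,\Lambda.
\]
Thus $V$ extends to an $L^2(E)$-valued holomorphic function, of norm at most $C\Lambda$, on a fixed complex ball about $0$. With $\Phi(\xi,\zeta)=F(\xi,R\zeta)$, the identity
\[
V=G(\Phi-R^{-2}\Delta_\zeta V)
\]
holds for real $\zeta$, and hence for complex $\zeta$. It shows that on a smaller fixed ball $D$, the function $V$ is holomorphic with values in $H^2(E)\cap H_0^1(E)$ and has norm at most $C\Lambda$ in that space. (If $y$ is absent, then simply $V=G\Phi$.) Lemma~\ref{L:across}, with $L=R/2$ and $T=-\Delta_\zeta/4$, extends $v$ to $\{|x|<cR,\ |y|<cR\}$ with the required bound.

\textit{Case} (P), \textit{first stage}. The operator $A^+$ degenerates on $\partial\Omega$, but it becomes elliptic after we add variables. For $W=(W',W'')\in\R^r\times\R^4$, let
\[
\Pi(W,y)=\bigl(W_1/b_1,\dots,W_r/b_r,\,|W|^2/2,\,y\bigr).
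\]
Then $q\circ\Pi=-|W''|^2$, so $\Pi$ maps onto $\bar\Omega$. Polar coordinates in $\R^4$ show that $\Pi$ carries Lebesgue measure to a constant multiple of $|q|\,dX$. By the chain rule,
\[
\Delta_W(g\circ\Pi)=\Bigl(\sum_{j=1}^rb_j^{-2}\partial_{x_j}^2g+(2Y+r+4)\partial_tg\Bigr)\circ\Pi.
\]
Consequently, if we define
\[
\varphi(W,y')=g\bigl(\Pi(\sqrt R\,W,Ry')\bigr),\qquad P=\Delta_W+(1+|W|^2)\Delta_{y'},
\]
then $P^k\varphi(W,y')=R^k\bigl((A^+)^kg\bigr)\bigl(\Pi(\sqrt R\,W,Ry')\bigr)$. Notice that $P$ does not depend on $R$.

Take a small fixed ball $U$ about $0$ such that $\Pi(\sqrt R\,W,Ry')\in B(R/2)$ for $(W,y')\in U$. Because $q(A^+)^kg=A^kv$, Lemma~\ref{L:iterates} gives
\[
\|P^k\varphi\|_{L^1(U)}\le CR^k\int_{\Omega\cap B(R/2)}|A^kv|\,dX\le C^{k+1}(2k)!\,R^{n/2}\Lambda.
\]
By Lemma~\ref{L:KN}, $\varphi$ is holomorphic and bounded by $CR^{n/2}\Lambda$ on a fixed complex ball. Its restriction to $W''=(s,0,0,0)$ is even in $s$, and so is a holomorphic function of $(W',s^2,y')$. Substituting
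\[
W_j=b_jx_j/\sqrt R\quad(1\le j\le r),\qquad s^2=-q/R,\qquad y'=y/R
\]
gives a holomorphic extension of $g$. Therefore $v=qg$ extends holomorphically to
\[
\mathcal U=\{|x|<c\sqrt R,\ |t|<cR,\ |y|<cR\}\subset\BB(R).
\]
On $\mathcal U$ we have $|v|\le CR^N\Lambda$, and $\Delta v=F$ by the identity theorem.

\textit{Case} (P), \textit{second stage}. It remains to enlarge the range of $x$ from $\sqrt R$ to $R$. Let $\zeta=(\sigma,y')$ and
\[
V(\xi,\zeta)=v(\sqrt R\,\sigma\xi,\,R\sigma^2/2,\,Ry').
\]
Fix a small $\gamma>0$ and take $|\sigma|,|y'|<3\gamma$. The point at which $v$ is evaluated then lies in $\mathcal U$ if $\xi$ is in a fixed complex neighborhood of $\bar E$, and it lies in $\BB(R)$ if $|\xi|<\sqrt R$. At this point $q=R\sigma^2(Q(\xi)-1)$. Hence $V$ is holomorphic with values in $H^2(E)\cap H^1_0(E)$, and its norm is at most $CR^N\Lambda$.

For $\sigma\ne0$, put $\mathcal D=\sigma\partial_\sigma-\EE$. In the new variables,
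\[
\Delta_x=R^{-1}\sigma^{-2}\Delta_\xi,\qquad\partial_t=R^{-1}\sigma^{-2}\mathcal D,\qquad\Delta_y=R^{-2}\Delta_{y'}.
\]
The equation $\Delta v=F$ thus becomes $\Delta_\xi V=\Phi+R^{-1}TV$, where
\[
\Phi=R\sigma^2F(\sqrt R\,\sigma\xi,R\sigma^2/2,Ry'),\qquad T=-\sigma^{-2}(\mathcal D-2)\mathcal D-\sigma^2\Delta_{y'}.
\]
Apply Lemma~\ref{L:across} with $L=\sqrt R$ and
\[
D=\{\gamma/4<|\sigma|<3\gamma,\ |y'|<3\gamma\},\qquad D'=\{\gamma/2<|\sigma|<2\gamma,\ |y'|<2\gamma\},
\]
and then take $|\sigma|=\gamma$. We find that if $|t|=\gamma^2R/2$ and $|y|<\gamma R$, then $x\mapsto v(x,t,y)$ extends holomorphically to $|x|<cR$ with bound $CR^N\Lambda$. For these $t$ and $y$, Cauchy's estimates give
\[
|\partial_x^\alpha v(0,t,y)|\le CR^N\Lambda\,\alpha!\,(cR)^{-|\alpha|}.
\]
By the first stage, $\partial_x^\alpha v(0,t,y)$ is holomorphic on the whole disk $|t|\le\gamma^2R/2$. The maximum principle extends the last inequality to that disk. Summing the Taylor series in $x$ completes the proof.
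\end{proof}

Letting $R\to\infty$ proves the two conjectures of \cite{KLR}, together with their analogues for paraboloids and paraboloidal cylinders.

\begin{theorem}\label{T:every}
Let $q$ be a nonhyperbolic quadratic such that $\Omega=\{q<0\}$ is nonempty, and let $f$ be entire. Suppose $u$ is continuous on $\bar\Omega$, harmonic on $\Omega$, and equal to $f$ on $\partial\Omega$. Then $u$ extends to an entire harmonic function, and $f-u=qg$ for some entire function $g$.
\end{theorem}

\begin{proof}
We may assume that $q$ has the form (C) or (P). By local boundary regularity \cite[Section 6.4]{GT}, $v=u-f$ is smooth on $\bar\Omega$. Theorem~\ref{T:local}, with $F=-\Delta f$ and $R$ arbitrarily large, shows that $v$ is entire. Hence $u$ is entire, and $\Delta u=0$ everywhere by the identity theorem.

Write $X=(x_1,X')$ and $q=b_1^2x_1^2+\tilde q(X')$. Division by this polynomial in $x_1$ gives $f-u=qg+a_0(X')+a_1(X')x_1$ with $g,a_0,a_1$ entire. On the nonempty real open set where $\tilde q<0$, the polynomial $q(\cdot,X')$ has two distinct real zeros, and $f-u$ vanishes at both. So $a_0$ and $a_1$ vanish on that set, and hence identically.
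\end{proof}

\section{Decomposition and Uniqueness}\label{S:decomposition}

Theorem~\ref{T:every} reduces the decomposition problem to a Dirichlet problem inside $\Omega$. For existence alone one could appeal to Gardiner's theorem on unbounded domains \cite{Gardiner}. We also want to control the growth, so we construct the solutions directly.

Given $F\in C^\infty(\bar\Omega)$, a \textit{solution for $F$} will mean a function $v\in C^\infty(\bar\Omega)$ with $\Delta v=F$ on $\Omega$ and $v=0$ on $\partial\Omega$. A \textit{test function} will mean a compactly supported $w\in C^\infty(\bar\Omega)$ with $w=0$ on $\partial\Omega$. We use the following standard regularity theorem \cite[Chapter 2]{LM}: if $\|v\|_R<\infty$ for every $R$ and
\begin{equation}\label{E:weak}
\int_\Omega v\,\Delta w=\int_\Omega Fw\qquad\text{for every test function }w,
\end{equation}
then $v$ is a solution for $F$.

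Below order $\kappa$, the maximum principle suffices. Put $z=y$ in case (C) and $z=(t,y)$ in case (P). On $\bar\Omega$, the quantities $\jb z$ and $\jb X$ are comparable, and $1\le1-q\le C\jb z^{2-2\kappa}$. For $0<\beta\le\kappa$ and $0<\varepsilon\le1$, let
\[
\psi=\varepsilon\jb z^\beta,\qquad\Psi_\beta=(1-q)e^{\psi}.
\]
We have $|\nabla\psi|\le\varepsilon\jb z^{\kappa-1}$, $|\Delta\psi|\le C\varepsilon\jb z^{\kappa-2}$, and $|\nabla_zq|\le2$. Hence
\[
e^{-\psi}\Delta\Psi_\beta=-\Delta q-2\nabla q\cdot\nabla\psi+(1-q)(|\nabla\psi|^2+\Delta\psi)\le-\Delta q+C\varepsilon
\]
on $\Omega$. Since $\Delta q$ is a positive constant, we can fix $\varepsilon$ so that
\begin{equation}\label{E:barrier}
\Delta\Psi_\beta\le-c\exp(\varepsilon\jb z^\beta)\quad\text{on }\Omega,\qquad0<\beta\le\kappa.
\end{equation}

\begin{lemma}\label{L:slow}
Let $0\le\rho<\kappa$. Suppose $F\in C^\infty(\bar\Omega)$ and $F=O(\exp(\varepsilon\jb z^\beta))$ for every $\beta\in(\rho,\kappa]$. Then there is a solution $v$ for $F$ such that $v=O(\Psi_\beta)$ for every $\beta\in(\rho,\kappa]$. If $F\ge0$ and $F\not\equiv0$, then $v<0$ on $\Omega$.
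\end{lemma}

\begin{proof}
We may assume that $F$ is real. Solve $\Delta v_j=F$ on the convex domain $\Omega\cap B(j)$ with zero boundary values. By \eqref{E:barrier} and the maximum principle, $|v_j|\le C_\beta\Psi_\beta$ with $C_\beta$ independent of $j$. A subsequence converges weakly in $L^2$ on bounded sets. The limit $v$ satisfies \eqref{E:weak} and the same bounds. If $F\ge0$, then each $v_j\le0$, and the last assertion follows from the strong maximum principle.
\end{proof}

For faster growth we cut $F$ into pieces supported in shells. As in the proof of Mittag-Leffler's theorem, we then need a solution for each piece that is very small near the origin. The next lemma supplies one, by the usual duality between Carleman estimates and existence theorems \cite[Chapter VIII]{Hormander}.

\begin{lemma}\label{L:shell}
Suppose $\Omega$ is unbounded. There are constants $S_0,\tau_0\ge1$ and $C_1,c_1>0$ with the following property. If $S\ge S_0$, $\tau\ge\tau_0$, and $F\in C^\infty(\bar\Omega)$ is supported in $\{S\le|X|\le4S\}$, then there is a solution $v$ for $F$ such that
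\[
\|v\|_R\le C\exp\bigl(\tau(C_1R^\kappa-c_1S^\kappa)\bigr)\sup|F|\qquad\text{for all }R\ge1.
\]
\end{lemma}

\begin{proof}
Let $\eta$ and $\phi=\tau(2\eta+\jb\eta)$ be as in Proposition~\ref{P:carleman}. We may assume that $\eta\ge cS^\kappa$ on the support of $F$. In case (P) this is automatic. In case (C), for large $S_0$, a partition of unity splits $F$ into $2(n-r)$ pieces, each supported where one of the functions $\pm y_i$ is at least $cS$; we treat the pieces separately.

By Proposition~\ref{P:carleman}, the linear functional
\[
\jb X^{1/2}e^\phi\Delta w\longmapsto\int_\Omega Fw\qquad(w\text{ a test function})
\]
is well defined on a subspace of $L^2(\Omega)$, with norm at most $C\|\jb X^{3/2}e^{-\phi}F\|_{L^2(\Omega)}$. The Riesz representation theorem therefore gives a function $v$ satisfying \eqref{E:weak} and
\[
\|\jb X^{-1/2}e^{-\phi}v\|_{L^2(\Omega)}\le C\|\jb X^{3/2}e^{-\phi}F\|_{L^2(\Omega)}.
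\]
Now $\phi\le C\tau R^\kappa$ on $\Omega\cap B(R)$, while $\phi\ge c\tau S^\kappa$ on the support of $F$. Since $\tau\ge1$, the powers of $R$ and $S$ can be absorbed into the exponential.
\end{proof}

We are ready for the decomposition theorem.

\begin{theorem}\label{T:decomposition}
Let $q$ be any nonhyperbolic quadratic and let $f$ be any entire function. Then there are entire functions $h$ and $g$, with $h$ harmonic, such that
\[
f=h+qg\qquad\text{and}\qquad\rho(h)\le\rho(f).
\]
\end{theorem}

\begin{proof}
First suppose $q$ has the form (C) or (P). Let $F=-\Delta f$, so that $\rho(F)\le\rho(f)$. It suffices to find a solution $v$ for $F$ such that
\begin{equation}\label{E:goal}
\log^+\|v\|_R=O(R^\beta)\qquad\text{for every }\beta>\rho(f).
\end{equation}
Indeed, $h=f+v$ then gives a decomposition by Theorem~\ref{T:every}, and $\rho(h)\le\rho(f)$ by Theorem~\ref{T:local}. If $\Omega$ is bounded or $\rho(f)<\kappa$, then Lemma~\ref{L:slow} provides such a solution.

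So assume that $\Omega$ is unbounded and $\kappa\le\rho(f)\le\infty$. Put $S_j=2^jS_0$. Using a partition of unity, write $F=F_*+\sum_{j\ge0}F_j$ on $\bar\Omega$, where $F_*$ has compact support, $F_j$ is supported in $\{S_j\le|X|\le4S_j\}$, and $|F_j|\le|F|$. Let $v_*$ be the solution for $F_*$ from Lemma~\ref{L:slow}. Let $v_j$ be the solution for $F_j$ from Lemma~\ref{L:shell}, with the parameter
\[
\tau_j=\tau_0+2c_1^{-1}S_j^{-\kappa}\log^+M(F,4S_j).
\]
This choice makes $\sup|F_j|\le\exp(c_1\tau_jS_j^\kappa/2)$, and so
\[
\|v_j\|_R\le C\exp\bigl(\tau_j(C_1R^\kappa-\tfrac12c_1S_j^\kappa)\bigr).
\]
If $c_1S_j^\kappa\ge4C_1R^\kappa$, then the right side is at most $C\exp(-c_1S_j^\kappa/4)$, which is summable. The remaining indices satisfy $S_j\le CR$, and there are at most $C\log(2R)$ of them. Hence $v=v_*+\sum v_j$ converges in $L^2$ on bounded sets and satisfies \eqref{E:weak}. Moreover,
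\[
\log^+\|v\|_R=O\Bigl(R^\kappa+R^\kappa\sup_{1\le s\le CR}s^{-\kappa}\log^+M(F,s)\Bigr).
\]
If $\beta\ge\kappa$ and $\log^+M(F,s)=O(s^\beta)$, then the right side is $O(R^\beta)$. This proves \eqref{E:goal}.

Next suppose $q=Q+1$. The substitution $X\mapsto iX$ preserves harmonicity and order, and it turns $q$ into $-(Q-1)$. So this case follows from case (C).

Finally suppose $q=Q$. Here we use an orthogonality argument like the one underlying \cite{RA,AR}. Expand $f=\sum f_m$ in homogeneous polynomials. Taking the terms of degree $m$ in the polynomial decomposition \eqref{E:fischer} of $f_m$, we get $f_m=h_m+Qg_m$. Here $h_m$ is harmonic and homogeneous of degree $m$, and $g_m$ is homogeneous of degree $m-2$ (zero if $m<2$). Since $h_m$ is orthogonal in $L^2(B(1))$ to the polynomials of lower degree,
\[
\int_{B(1)}Q|g_m|^2=\int_{B(1)}f_m\bar g_m\le CM(f_m,1)M(g_m,1).
\]
Apply \eqref{E:bernstein} on an open subset of $B(1)$ on which $Q\ge c$. This gives $M(g_m,1)\le C^{m+1}M(f_m,1)$. By Cauchy's estimates, $g=\sum g_m$ is entire and $M(g,R)\le CM(f,CR)$ for $R\ge1$. Thus $h=f-Qg=\sum h_m$ has the required properties.
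\end{proof}

The proof gives slightly more. If $\kappa\le\rho<\infty$ and $f$ has order $\rho$ and finite type, then our solution satisfies $\log^+M(h,R)=O(R^\rho)$.

The number $\kappa$ is therefore no obstacle to existence. The next theorem shows that it marks exactly where the uniqueness proved in \cite{AGV} ends. For ellipsoidal cylinders, the corresponding statements about functions defined inside the cylinder are discussed in \cite{KLR}.

\begin{theorem}\label{T:unique}
Let $q$ be a nonhyperbolic quadratic. If $g$ is entire and $qg$ is harmonic of order less than $\kappa$, then $g=0$. If $\{q<0\}$ is unbounded, then there is an entire function $g$ such that $qg$ is harmonic of order exactly $\kappa$.
\end{theorem}

\begin{proof}
Let $u=qg$ be harmonic of order less than $\kappa$. In cases (C) and (P), $u$ vanishes on $\partial\Omega$ and is $o(\Psi_\kappa)$ at infinity in $\Omega$. Since $\Psi_\kappa$ is positive and superharmonic, the maximum principle gives $|u|\le\delta\Psi_\kappa$ on $\Omega$ for every $\delta>0$. Hence $u=0$. The case $q=Q+1$ follows by the substitution $X\mapsto iX$. If $q=Q$, then each homogeneous part of $u$ is a harmonic polynomial multiple of $Q$, and so vanishes by the uniqueness in \eqref{E:fischer}.

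Now suppose $\Omega$ is unbounded. Choose $S\ge S_0$ with $c_1S^\kappa>C_1$, and choose a smooth $F\ge0$ on $\bar\Omega$, not identically zero, supported in $\{S\le|X|\le4S\}$. Lemma~\ref{L:slow} gives a solution $v_*$ for $F$ that is negative on $\Omega$. Lemma~\ref{L:shell} gives solutions $v_\tau$ for $F$ with $\|v_\tau\|_1\to0$ as $\tau\to\infty$. Fix $\tau$ so large that $u=v_\tau-v_*$ is not identically zero. Then $u$ is harmonic on $\Omega$, vanishes on $\partial\Omega$, and satisfies $\log^+\|u\|_R=O(R^\kappa)$. By Theorems \ref{T:local} and~\ref{T:every}, $u$ is an entire harmonic multiple of $q$ of order at most $\kappa$. By the first part of the proof, its order equals $\kappa$.
\end{proof}

\section{Examples}\label{S:examples}

Our first example shows why Theorem~\ref{T:decomposition} cannot be proved by adding up polynomial solutions.

\begin{example}\label{ex:strip}
Let $q(x,y)=x^2-1$ and $f(x,y)=e^{\pi y/2}$. The polynomial solutions belonging to the homogeneous parts of $f$ form a series that diverges at the origin. Nevertheless,
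\[
\bigl(x\sin(\pi x/2)-y\cos(\pi x/2)\bigr)e^{\pi y/2}
\]
is harmonic, has order $1$, and equals $f$ on $\{q=0\}$.
\end{example}

Indeed, the polynomial solution belonging to $y^m/m!$ is the coefficient of $\lambda^m$ in $e^{\lambda y}\cos(\lambda x)/\cos\lambda$. At the origin, the series in question is thus the Maclaurin series of $\sec\lambda$, evaluated at $\lambda=\pi/2$.

On a parabola, the failure of uniqueness at order $1/2$ can be seen explicitly.

\begin{example}
The real part of $\cosh\bigl(\frac\pi2\sqrt{2t-1+2ix}\,\bigr)$ is harmonic on $\R^2$, has order $1/2$, and vanishes on the parabola $x^2=2t$.
\end{example}

To check the last claim, note that $2t-1+2ix=(x+i)^2$ on the parabola.

Finally, the hypothesis that $q$ is nonhyperbolic cannot be dropped from Theorem~\ref{T:decomposition}. The obstruction below is a familiar one.

\begin{example}
If $q=x_1^2-x_2^2-1$, then $f=x_1^2+x_2^2$ has no decomposition $f=h+qg$ with $h$ and $g$ entire and $h$ harmonic.
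\end{example}

In the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$ on $\C^2$, we have $f=zw$, and $q$ vanishes at the four points $(\pm1,\pm1)$. The alternating sum of $f$ over these points is $4$. An entire harmonic function is a function of $z$ plus a function of $w$, so its alternating sum is $0$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we prove the Carleman estimate used in Lemma~\ref{L:shell}. We first carry out the standard commutator computation for a model operator in variables $(\eta,Z)\in\R\times\R^{n-1}$. In this appendix, $\nabla$ and $\dv$ act only on $Z$.

\begin{lemma}\label{L:model}
Fix a smooth domain $D\subset\R\times\R^{n-1}$ whose outer unit normal $\nu=(\nu_0,\nu')$ satisfies $\nu_0\le0$. Fix an operator
\[
\mathcal L=\partial_\eta^2+\dv(a\nabla)+b(\eta)
\]
with real coefficients smooth on $\bar D$. Assume that $a(\eta,Z)$ is a positive definite symmetric matrix, that $a_\eta=\partial_\eta a$ is negative semidefinite, and that $|b'(\eta)|\le C\jb\eta^{-3}$ on $D$. Let $\phi=\tau(2\eta+\jb\eta)$. If $\tau$ is sufficiently large, then
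\[
\int_D\jb\eta^{-3}e^{2\phi}|w|^2\le\int_De^{2\phi}|\mathcal Lw|^2
\]
for every compactly supported $w\in C^\infty(\bar D)$ that vanishes on $\partial D$.
\end{lemma}

\begin{proof}
We may assume that $w$ is real. Let $u=e^\phi w$. Then $e^\phi\mathcal Lw=I_1+I_2$, where
\[
I_1=u_{\eta\eta}+\dv(a\nabla u)+(\phi'^2+b)u,\qquad I_2=-2\phi'u_\eta-\phi''u.
\]
Thus $\int e^{2\phi}|\mathcal Lw|^2\ge2\int I_1I_2$. On $\partial D$ we have $u=0$, $u_\eta=\nu_0u_\nu$, and $\nabla u=\nu'u_\nu$. Integration by parts gives
\begin{align*}
2\int_Du_{\eta\eta}I_2&=\int_D(4\phi''u_\eta^2-\phi''''u^2)-2\int_{\partial D}\phi'\nu_0^3u_\nu^2,\\
2\int_D\dv(a\nabla u)I_2&=-2\int_D\phi'\,a_\eta\nabla u\cdot\nabla u-2\int_{\partial D}\phi'\nu_0(a\nu'\cdot\nu')u_\nu^2,\\
2\int_D(\phi'^2+b)uI_2&=\int_D(4\phi'^2\phi''+2\phi'b')u^2.
\end{align*}
Now $\tau\le\phi'\le3\tau$, $\phi''=\tau\jb\eta^{-3}$, and $|\phi''''|\le C\tau\jb\eta^{-3}$. Every term on the right that involves a derivative of $u$ is nonnegative. Therefore
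\[
2\int_DI_1I_2\ge(4\tau^3-C\tau)\int_D\jb\eta^{-3}u^2,
\]
which proves the lemma.
\end{proof}

Parabolic coordinates put the Laplacian on a paraboloid into this form, even when the paraboloid is not a coordinate surface.

\begin{proposition}\label{P:carleman}
Suppose $\Omega$ is unbounded. In case \textup{(C)}, let $\eta$ be one of the functions $\pm y_i$. In case \textup{(P)}, let
\[
\eta=\Bigl(t+1+\sqrt{|x|^2+(t+1)^2+|y|^2}\Bigr)^{1/2},
\]
which is comparable to $\jb X^{1/2}$ on $\bar\Omega$. Let $\phi=\tau(2\eta+\jb\eta)$. There is a constant $\tau_0$ such that
\[
\|\jb X^{-3/2}e^\phi w\|_{L^2(\Omega)}\le C\|\jb X^{1/2}e^\phi\Delta w\|_{L^2(\Omega)}
\]
for all $\tau\ge\tau_0$ and all test functions $w$.
\end{proposition}

\begin{proof}
In case (C), apply Lemma~\ref{L:model} with $D=\Omega$ and $\mathcal L=\Delta$; here $\nu_0=0$.

In case (P), introduce coordinates $\eta>0$ and $Z\in\R^{n-1}$ by
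\[
(x,y)=\eta Z,\qquad t+1=(\eta^2-|Z|^2)/2.
\]
They cover the complement of the ray $\{x=0,\ y=0,\ t\le-1\}$, and $\eta$ is the function in the statement. On $\bar\Omega$ we have $\eta^2\ge2$, and $\mu=\eta^2+|Z|^2$ is comparable to $\jb X$. The domain $\Omega$ becomes
\[
D=\{Q(Z_1,\dots,Z_r)+(|Z|^2+2)\eta^{-2}<1\}.
\]
The function defining $D$ has negative $\eta$-derivative, so $\nu_0<0$.

The Euclidean metric is $\mu\,d\eta^2+\eta^2|dZ|^2+(Z\cdot dZ)^2$. Hence $dX=\mu\eta^{n-2}\,d\eta\,dZ$ and
\[
\mu\Delta=\partial_\eta^2+\frac{n-2}{\eta}\partial_\eta+\dv(a\nabla),\qquad a=I+\eta^{-2}(|Z|^2I-ZZ^{T}).
\]
The matrix $|Z|^2I-ZZ^T$ is positive semidefinite, so $a\ge I$ and $a_\eta\le0$. With $b=-(n-2)(n-4)/(4\eta^2)$, we have
\[
\mathcal L(\eta^{(n-2)/2}w)=\eta^{(n-2)/2}\mu\,\Delta w.
\]
Lemma~\ref{L:model}, applied to $\eta^{(n-2)/2}w$, now gives
\[
\int_\Omega\jb\eta^{-3}\mu^{-1}e^{2\phi}|w|^2\,dX\le\int_\Omega\mu\,e^{2\phi}|\Delta w|^2\,dX.
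\]
Since $\jb\eta^3\mu\le C\jb X^3$ and $\mu\le C\jb X$ on $\Omega$, the proposition follows.
\end{proof}

\end{document}
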